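\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\T{\mathbb T}
\def\H{\mathcal H}
\def\PP{\mathcal P}
\def\D{\mathcal D}
\def\G{\mathcal G}
\def\TT{\mathcal T}
\def\EE{\mathrm E}
\def\eps{\varepsilon}
\def\gc{\gamma_c}
\def\ldim{\underline{\dim}}
\def\udim{\overline{\dim}}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\title{Simultaneous multifractal analysis of subcritical and critical\\ Gaussian multiplicative chaos}
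\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M_\gamma$, $0<\gamma\le\sqrt{2d}$, be the Gaussian multiplicative chaos of a field with covariance $-\log|x-y|+g(x,y)$ on a domain of $\R^d$, where $g$ is only assumed continuous. We show that the critical measure exists in this generality and that, almost surely, $M_\gamma$ obeys the multifractal formalism for all exponents at once. On the same event, we find the Hausdorff and packing dimensions of every set with prescribed lower and upper local dimensions, and the Hausdorff and packing measures, in every gauge, of all Lebesgue-null level sets. We then prove that each level set consists of thick points, that the converse holds only at the two extreme exponents, and we compute the dimension spectrum of the thick points at which it fails.
\end{abstract}

\section{Introduction}
The purpose of this paper is to describe all the local dimensions of a \emph{Gaussian Multiplicative Chaos} (GMC) measure on a single event of probability one, up to and including the critical parameter. Our starting point is the theorem of Bertacco \cite{Bertacco}, which gives the almost sure Hausdorff dimension of a fixed level set of a subcritical GMC measure. We first recall the two theories involved and what is known about their interaction.

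\paragraph{Gaussian multiplicative chaos}
Let $D\subset\R^d$, $d\ge1$, be a bounded domain and let $X$ be a centred Gaussian field on $D$ with covariance kernel
\begin{equation}\label{eq:K}
K(x,y)=-\log|x-y|+g(x,y)\,,\qquad g\in C(D\times D)\,.
\end{equation}
Write $X_\eps$ for its mollification at scale $\eps$, and set $\gc:=\sqrt{2d}$. For $\gamma\in(0,\gc]$, the GMC measure $M_\gamma$ is the limit as $\eps\searrow0$ of
\begin{equation}\label{eq:Meps}
M^\eps_\gamma(\d x):=c_\eps\, e^{\gamma X_\eps(x)-\frac12\gamma^2\E[X_\eps(x)^2]}\,\d x\,,\qquad
c_\eps:=\begin{cases}1\,,&\gamma<\gc\,,\\ \sqrt{\log(1/\eps)}\,,&\gamma=\gc\,.\end{cases}
\end{equation}
Negative parameters are covered by replacing $X$ with $-X$. The subcritical theory goes back to Kahane \cite{Kahane}; see \cite{Ber,RV}. The critical limit was constructed for $\star$-scale invariant fields in \cite{DRSV}, and later for kernels with $g\in H^s_{\mathrm{loc}}(D\times D)$, $s>d$, see \cite{JS,JSW,Lacoin,Powell}. This regularity allows one to decompose $X$ locally into a continuous field and a field with independent scales. We will not use any such decomposition of $X$.

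\paragraph{Multifractal analysis}
The lower and upper local dimensions $\ldim_\mu(x)$ and $\udim_\mu(x)$ of a measure $\mu$ are the lower and upper limits of $\log\mu(B(x,r))/\log r$ as $r\searrow0$. For $0\le\alpha\le\beta\le\infty$ we put
\[
\EE(\alpha,\beta):=\{x\in D:\ \ldim_{M_\gamma}(x)=\alpha,\ \udim_{M_\gamma}(x)=\beta\}\,,\qquad \EE(\alpha):=\EE(\alpha,\alpha)\,.
\]
The sets $\EE(\alpha,\beta)$ partition $D$. The multifractal formalism asserts that $\dim_\H\EE(\alpha)$ is the Legendre transform of the $L^q$-spectrum. Confirming a prediction of \cite[Section~4]{RV}, Bertacco \cite[Theorem~3.1]{Bertacco} proved it for $\gamma<\gc$ in the following form. Let
\begin{equation}\label{eq:f}
f(\alpha):=d-\frac12\Big(\frac{d-\alpha}{\gamma}+\frac\gamma2\Big)^2\,,\qquad \alpha_\pm:=\frac{(\gc\pm\gamma)^2}{2}\,.
\end{equation}
Then, for each fixed $\alpha$, almost surely $\dim_\H\EE(\alpha)=\max\{f(\alpha),0\}$. The exceptional event depends on $\alpha$, so this does not identify the spectrum of a realisation as a function. Nor does it say whether $\EE(\alpha_\pm)$ is empty.

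Much more is known for models built from independent factors. For multiplicative cascades, the formalism for all exponents at once is due to Barral \cite{Barral}, and critical cascades are studied in \cite{BKNSW1}. Grid-free products on the line are treated in \cite{BM}. On trees, Attia and Barral \cite{AB} computed the dimensions of sets of divergence points and proved $0$--$\infty$ laws for Hausdorff and packing measures. Their results are the model for our first theorem. For critical GMC of special fields, fine information on the largest masses is given in \cite{BKNSW2} and by Wong \cite{Wong}, who obtains limit theorems for the power variations of order larger than one. We are not aware of a previous determination of the singularity spectrum of critical GMC for general log-correlated fields.

\subsection{Main results}
Throughout, $X$ is any field satisfying \eqref{eq:K} and $\gamma\in(0,\gc]$. The existence of the critical measure in this generality is part of our results (Proposition~\ref{pr:exist}).

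\paragraph{Multifractal analysis of GMC}
Theorem~\ref{th:main} states that, almost surely, $\EE(\alpha,\beta)$ is non-empty exactly when $\alpha_-\le\alpha\le\beta\le\alpha_+$, and that for all such pairs its Hausdorff and packing dimensions are
\[
\dim_\H\EE(\alpha,\beta)=\min_{[\alpha,\beta]}f\,,\qquad \dim_\PP\EE(\alpha,\beta)=\max_{[\alpha,\beta]}f\,.
\]
The theorem also shows that the $L^q$-spectrum is a true limit. Moreover, for all $\alpha\in[\alpha_-,\alpha_+]$ other than the Lebesgue-typical exponent $d+\gamma^2/2$, and all gauge functions $\varphi$,
\[
\H^\varphi(\EE(\alpha))=\begin{cases}\infty\,,&\text{if }\limsup_{r\searrow0}\log\varphi(r)/\log r\le f(\alpha)\,,\\0\,,&\text{otherwise}\,.\end{cases}
\]
The same holds for packing measures with a lower limit. In particular the extreme sets $\EE(\alpha_\pm)$ are uncountable. Taking $\gamma<\gc$ and one value $\alpha=\beta$ gives back the spectrum of \cite{Bertacco}.

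\paragraph{Multifractal analysis on the thick points}
The prediction in \cite{RV} rests on the heuristic $M_\gamma(B(x,r))\approx r^{d+\gamma^2/2}e^{\gamma X_r(x)}$. It suggests that $\EE(\alpha_a)$, where $\alpha_a:=d+\gamma^2/2-\gamma a$, is the set of $a$-thick points (cf.\ \cite{HMP})
\[
\TT_a:=\Big\{x\in D:\ \lim_{\eps\searrow0}\frac{X_\eps(x)}{\log(1/\eps)}=a\Big\}\,.
\]
Theorem~\ref{th:thick} determines how far this is true. Almost surely $\EE(\alpha_a)\subset\TT_a$ for all $|a|\le\gc$, with equality only for $|a|=\gc$. For $w\ge0$,
\[
\dim_\H\{x\in\TT_a:\ \ldim_{M_\gamma}(x)=\alpha_a-w\}=d-\frac{a^2}{2}-\frac{2d}{\gamma^2}\,w
\]
if the right-hand side is non-negative, and the set is empty otherwise.

Let us describe the method. The proof in \cite{Bertacco} puts a second GMC measure on $\EE(\alpha)$, which costs one null set for each $\alpha$. We prove instead that \emph{every} small dyadic cube contains the expected number of subcubes with any prescribed increment of the field and with controlled mass. The exceptional sets are then built by deterministic Cantor constructions. To pass from most cubes to all cubes we need a substitute for independence. The increments of $X$ in separated cubes have bounded covariances, and the logarithm of a GMC mass is a Lipschitz function of these increments in the supremum norm, also at criticality. Gaussian interpolation then bounds the probability that $N$ separated trials all fail by a margin $L$ by $\exp(-N/3+O(N^2/L^2))$. At scale $e^{-t}$, the choice $N\approx t^{5/4}$, $L\approx t^{3/4}$ beats the number of cubes, while the margin remains negligible.

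\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains the basic estimates. Sections~\ref{sec:main} and \ref{sec:thick} deduce the two theorems from Propositions~\ref{pr:short} and \ref{pr:long}, which are proved in Appendix~\ref{app:blocks}. Appendix~\ref{app:exist} deals with the existence of the critical measure and with moment bounds. The Gaussian inequalities are gathered in Appendix~\ref{app:gauss}.

\section{Preliminaries}\label{sec:prelim}
\subsection*{Basic notation}
We fix $\gamma\in(0,\gc]$, write $M=M_\gamma$, and set
\[
p:=\frac{2d}{\gamma^2}\,,\qquad q_+:=\frac{\gc}{\gamma}\,,\qquad \alpha_a:=d+\frac{\gamma^2}2-\gamma a\,,\qquad\kappa_a:=d-\frac{a^2}2\,.
\]
Thus $1\le q_+\le p$, $f(\alpha_a)=\kappa_a$, and $a\mapsto\alpha_a$ maps $[-\gc,\gc]$ onto $[\alpha_-,\alpha_+]$. Balls and cubes are closed. Let $\T:=\{0,\log2,2\log2,\dots\}$, and let $\langle s\rangle$ be the least element of $\T$ that is at least $s$. A dyadic cube $Q$ of side $e^{-t}$, $t\in\T$, has \emph{depth} $|Q|:=t$ and centre $x_Q$, and $\lambda Q$ is its dilation by $\lambda$ about $x_Q$. Depths and differences of depths always range over $\T$.

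All our statements are local. By countable exhaustion it suffices to prove them inside a fixed open set $O$ with compact closure in $D$, written $O\Subset D$. Fix $t_*\in\T$ such that the closed $200\sqrt d\,e^{-t_*}$-neighbourhood of $O$ lies in $D$. For $t\ge t_*$, let $\D_t$ be the set of dyadic cubes of depth $t$ contained in $O$, and let $\D:=\bigcup_t\D_t$. Constants may depend on $O$, $K$, $\gamma$ and fixed parameters, but not on the cubes. A \emph{chain} at $x\in O$ is a decreasing sequence of cubes $Q_t\in\D_t$ containing $x$, defined for all large $t$. It satisfies
\begin{equation}\label{eq:balls}
Q_t\subset B(x,\sqrt d\,e^{-t})\,,\qquad B(x,e^{-t})\subset3Q_t\,.
\end{equation}

\subsection{Log-correlated Gaussian fields}
Let $\psi\ge0$ be smooth, radial, supported in $B(0,1)$ and of integral one. Put $\psi_\eps:=\eps^{-d}\psi(\cdot/\eps)$ and $X_\eps:=X*\psi_\eps$. We use the standard estimate (see \cite{Ber} or \cite[Section~2.1]{Bertacco})
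\begin{equation}\label{eq:cov}
\E[X_\eps(x)X_{\eps'}(y)]=-\log\big(|x-y|\vee\eps\vee\eps'\big)+O(1)\,,
\end{equation}
which is uniform as long as $B(x,\eps)$ and $B(y,\eps')$ stay in a compact subset of $D$. For $Q\in\D$, define
\[
X(Q):=X_{e^{-|Q|}}(x_Q)\,,\qquad\G(Q):=\{X_\eps(y)-X(Q):\ y\in4Q,\ 0<\eps\le e^{-|Q|}\}\,.
\]
Two cubes $Q,Q'$, possibly of different depths, are \emph{separated} if $5Q$ and $5Q'$ have disjoint interiors. From \eqref{eq:cov} we obtain:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} if $R\subset Q$, then $\Var X(R)=|R|+O(1)$, $\Var(X(R)-X(Q))=|R|-|Q|+O(1)$, and $\Cov(Z,X(Q))=O(1)$ for all $Z\in\G(R)$;
\item\label{C2} if $Q$ and $Q'$ are separated, then $\Cov(Z,Z')=O(1)$ for all $Z\in\G(Q)$ and $Z'\in\G(Q')$.
\end{enumerate}
Indeed, in \ref{C2} each of the four covariances involved equals $-\log|x_Q-x_{Q'}|+O(1)$.

\begin{lemma}\label{lm:reg}
There is a constant $C$ such that, almost surely, for all large $t$, all $R\in\D_t$ and all $Q\in\D$ containing $R$,
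\[
|X(R)-X(Q)|\le C\sqrt{t\,(t-|Q|+1)}\,,\qquad \sup_{y\in100R}\ \sup_{e^{-t}/2\le\eps\le e^{-t}}|X_\eps(y)-X(R)|\le C\sqrt t\,.
\]
In particular, for any chain at $x$, we have $x\in\TT_a$ if and only if $X(Q_t)/t\to a$.
\end{lemma}
\begin{proof}
There are $O(te^{dt})$ pairs $(R,Q)$, so the first bound follows from \ref{C1}, the Gaussian tail and the Borel--Cantelli lemma. For two points $(y,\eps)$, $(y',\eps')$ in the range of the supremum, let $\Delta:=e^t(|y-y'|+|\eps-\eps'|)$. The function $\psi_\eps(y-\cdot)-\psi_{\eps'}(y'-\cdot)$ is $O(e^{dt}\Delta)$ and is supported in a ball of radius $O(e^{-t})$. It has integral zero, so we may replace $K$ by $K-t$ when computing its variance. This gives $\Var(X_\eps(y)-X_{\eps'}(y'))=O(\Delta^2)$. By Dudley's bound the supremum has bounded expectation, and by the Borell--TIS inequality it has a uniform Gaussian tail. The Borel--Cantelli lemma applies again.
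\end{proof}

\begin{definition}
Let $\G$ be a centred Gaussian family. A real random variable is an \emph{$A$-Lipschitz functional of $\G$} if it is a limit in probability of variables $F(Z_1,\dots,Z_k)$, where $k\ge1$, $Z_i\in\G$, and $F:\R^k\to\R$ is $A$-Lipschitz for the supremum norm.
\end{definition}
This class is closed under limits in probability. A function of finitely many $A$-Lipschitz functionals that is $B$-Lipschitz for the supremum norm is an $AB$-Lipschitz functional. If $R\subset Q$, each element of $\G(R)$ is a difference of two elements of $\G(Q)$. Hence an $A$-Lipschitz functional of $\G(R)$ is a $2A$-Lipschitz functional of $\G(Q)$.

\subsection{Properties of Gaussian multiplicative chaos}
By a \emph{test function} we mean a non-zero, non-negative, continuous function with compact support. As a reference, we fix a $\star$-scale invariant field $X^\circ$ on $\R^d$, with covariance $\int_1^\infty k(u(x-y))\,\d u/u$, where $k$ is smooth, radial, compactly supported and positive definite, and $k(0)=1$. It satisfies \eqref{eq:K} with a smooth $g$. The following is all that we import from the theory of GMC.

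\begin{proposition}\label{pr:known}
\begin{enumerate}[label=(\roman*)]
\item If $\gamma<\gc$, or if $\gamma=\gc$ and $g$ is smooth, then $M^\eps_\gamma$ converges vaguely in probability to a Radon measure that has full support almost surely and does not depend on $\psi$.
\item The chaos $M^\circ_\gamma$ of $X^\circ$ satisfies $\E[M^\circ_\gamma(\theta)^q]<\infty$ for every $\gamma\in(0,\gc]$, every test function $\theta$ and every $q\in(-\infty,2d/\gamma^2)$.
\end{enumerate}
\end{proposition}
For $\gamma<\gc$, see \cite[Theorem~1.1]{Ber} and \cite[Theorems~2.11 and 2.12]{RV}. For $\gamma=\gc$, item (i) and the identification of $M^\circ_{\gc}$ with the measure of \cite{DRSV} are in \cite{JS,JSW,Lacoin} (see also \cite[Section~2]{Powell}), and item (ii) is \cite[Corollary~6]{DRSV}. The next two statements are proved in Appendix~\ref{app:exist}.

\begin{proposition}\label{pr:exist}
The conclusion of Proposition~\ref{pr:known}(i) holds for $\gamma=\gc$ and every kernel \eqref{eq:K}.
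\end{proposition}

We separate the contribution of the coarse field to the mass of a cube $Q\in\D$ by setting
\[
S(Q):=\alpha_0|Q|-\gamma X(Q)\,,\qquad W^-(Q):=\log M(Q)+S(Q)\,,\qquad W^+(Q):=\log M(3Q)+S(Q)\,.
\]

\begin{lemma}\label{lm:W}
The variables $W^\pm(Q)$ are $\gamma$-Lipschitz functionals of $\G(Q)$, and $\sup_{Q\in\D}\E[e^{qW^\pm(Q)}]<\infty$ for every $q<p$.
\end{lemma}

Combining this with \ref{C1} and the decoupling inequality of Lemma~\ref{lm:dec}, we get, for $a\in\R$, $q<p$ and $R\subset Q$,
\begin{equation}\label{eq:joint}
\E\big[e^{aX(R)+qW^\pm(R)}\big]\le Ce^{a^2|R|/2}\,,\qquad\E\big[e^{a(X(R)-X(Q))+qW^\pm(R)}\big]\le Ce^{a^2(|R|-|Q|)/2}\,.
\end{equation}

\begin{lemma}\label{lm:pressure}
Almost surely, for all $a\in\R$ and $q<p$,
\begin{equation}\label{eq:pressure}
\limsup_{t\to\infty}\frac1t\log\sum_{Q\in\D_t}e^{aX(Q)+qW^\pm(Q)}\le d+\frac{a^2}2\,.
\end{equation}
Consequently,
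\begin{equation}\label{eq:unif}
\max_{Q\in\D_t}|X(Q)|\le\gc t+o(t)\,,\qquad\min_{Q\in\D_t}W^-(Q)\ge-o(t)\,.
\end{equation}
\end{lemma}
\begin{proof}
For rational $(a,q)$, use \eqref{eq:joint}, Markov's inequality and the Borel--Cantelli lemma. Any other pair is a convex combination of nearby rational pairs, so H\"older's inequality gives the general case. For \eqref{eq:unif}, take first $(a,q)=(\pm\gc,0)$, and then $a=0$ and $q\to-\infty$.
\end{proof}

\subsection{Hausdorff and packing dimensions}
A \emph{gauge} is a continuous non-decreasing function $\varphi:[0,1]\to[0,\infty)$ vanishing exactly at $0$. The Hausdorff measure $\H^\varphi$ and the packing measure $\PP^\varphi$ are defined as usual, by summing $\varphi$ of the diameters over coverings and over centred packings by balls, respectively. We need three standard facts, see \cite[Chapter~2]{Falconer}.
\begin{enumerate}[label=(D\arabic*)]
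\item\label{D1} Let $\mathcal A_t\subset\D_t$ with $\#\mathcal A_t\le e^{st+o(t)}$. The points covered by $\mathcal A_t$ for infinitely many $t$ form a set that is empty if $s<0$, and has Hausdorff dimension at most $s$ otherwise. For $s\ge0$, the points covered for all large $t$ form a set of packing dimension at most $s$.
\item\label{D2} Let $\nu$ be a probability measure on a compact set $F$. If $\ldim_\nu\ge s$ on $F$, then $\dim_\H F\ge s$. If $\udim_\nu\ge s$ on $F$, then $\dim_\PP F\ge s$.
\item\label{D3} A set of packing dimension less than $s$ is a countable union of sets of upper box dimension less than $s$.
\end{enumerate}

\section{Multifractal analysis of subcritical and critical chaos}\label{sec:main}
For an open set $U\Subset D$ and small $r$, let $Z_U(q,r)$ be the supremum of $\sum_iM(B(x_i,r))^q$ over families of disjoint balls centred in $U$. Define
\begin{equation}\label{eq:tau}
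\tau(q):=\max_{\alpha\in[\alpha_-,\alpha_+]}\{f(\alpha)-q\alpha\}=\begin{cases}-\alpha_+q\,,&q\le-q_+\,,\\ d-\alpha_0q+\frac12\gamma^2q^2\,,&|q|\le q_+\,,\\-\alpha_-q\,,&q\ge q_+\,.\end{cases}
\end{equation}

\begin{theorem}\label{th:main}
Let $X$ satisfy \eqref{eq:K} and let $\gamma\in(0,\gc]$. Almost surely, the following statements hold for every non-empty open set $U\Subset D$.
\begin{enumerate}[label=(\roman*)]
\item For all $0\le\alpha\le\beta\le\infty$, the set $\EE(\alpha,\beta)\cap U$ is non-empty if and only if $\alpha_-\le\alpha\le\beta\le\alpha_+$, and then
\[
\dim_\H(\EE(\alpha,\beta)\cap U)=\min_{[\alpha,\beta]}f\,,\qquad\dim_\PP(\EE(\alpha,\beta)\cap U)=\max_{[\alpha,\beta]}f\,.
\]
\item For all $q\in\R$, $\lim_{r\searrow0}\log Z_U(q,r)/\log(1/r)=\tau(q)$.
\item For all $\alpha\in[\alpha_-,\alpha_+]\setminus\{\alpha_0\}$ and all gauges $\varphi$, the measures $\H^\varphi(\EE(\alpha)\cap U)$ and $\PP^\varphi(\EE(\alpha)\cap U)$ belong to $\{0,\infty\}$. They are infinite if and only if, respectively,
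\[
\limsup_{r\searrow0}\frac{\log\varphi(r)}{\log r}\le f(\alpha)\,,\qquad\liminf_{r\searrow0}\frac{\log\varphi(r)}{\log r}\le f(\alpha)\,.
\]
The remaining level set $\EE(\alpha_0)$ has full Lebesgue measure.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $f(\alpha)=\inf_q\{\tau(q)+q\alpha\}$ on $[\alpha_-,\alpha_+]$, items (i) and (ii) contain the multifractal formalism for all exponents. At criticality the spectrum is $f(\alpha)=\alpha-\alpha^2/(4d)$ on $[0,4d]$. Items (i) and (iii) extend to $U=D$ by exhaustion. In (ii) we keep the balls away from $\partial D$, on which nothing is assumed. The exceptional event may depend on $\gamma$.
\end{remark}

The lower bounds rest on the following proposition, proved in Appendix~\ref{app:blocks}. We set $m(t):=\langle t^{3/4}\rangle$.

\begin{proposition}\label{pr:short}
Almost surely, there is a function $\eps(t)\to0$ with the following property. For all large $t$, all $Q\in\D_t$ and all $a\in[-\gc,\gc]$, writing $m=m(t)$, the cube $Q$ contains at least $e^{(\kappa_a-\eps(t))m}$ cubes $R\in\D_{t+m}$, and so at least one, such that
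\begin{equation}\label{eq:short}
|X(R)-X(Q)-am|\le\eps(t)m\,,\qquad W^+(R)\le\eps(t)m\,.
\end{equation}
\end{proposition}

The rest of this section is deterministic: we work on the event where Lemma~\ref{lm:pressure} and Proposition~\ref{pr:short} hold. We first show that the mass of balls can follow any admissible profile, with an error that does not depend on the profile.

\begin{lemma}\label{lm:profile}
For each non-empty open $U\subset O$, there are $t_1$ and a non-negative function $\omega(t)=o(t)$ with the following property. For every measurable $a:[0,\infty)\to[-\gc,\gc]$, there is a probability measure $\nu$ on a compact set $F\subset U$ such that, for all $x\in F$ and all real $t\ge t_1$,
\begin{align}
\Big|\log M(B(x,e^{-t}))+\int_0^t\alpha_{a(s)}\,\d s\Big|&\le\omega(t)\,,\label{eq:profM}\\
\log\nu(B(x,e^{-t}))+\int_0^t\kappa_{a(s)}\,\d s&\le\omega(t)\,.\label{eq:profnu}
\end{align}
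\end{lemma}
\begin{proof}
Generation $0$ consists of one cube in $U$, of depth $t_0$ large enough for Proposition~\ref{pr:short}. Put $m_j:=m(t_j)$ and $t_{j+1}:=t_j+m_j$, and let $a_j$ be the mean of $a$ on $[t_j,t_{j+1}]$. To form generation $j+1$, keep in each cube of generation $j$ exactly $N_j:=\lceil e^{(\kappa_{a_j}-\eps(t_j))m_j}\rceil$ subcubes satisfying \eqref{eq:short} with parameter $a_j$. Each infinite line of descent shrinks to a point. Let $F$ be the set of these points, and let $\nu$ be the image of the uniform measure on lines of descent.

Note that $m_j=o(t_j)$ and $\sum_{i<j}\eps(t_i)m_i=o(t_j)$. All errors below are uniform in the profile and in the point. If $Q^j$ is in generation $j$, summing \eqref{eq:short} and using \eqref{eq:unif} gives
\[
S(Q^j)=\int_0^{t_j}\alpha_{a(s)}\,\d s+o(t_j)\,,\qquad-o(t_j)\le W^-(Q^j)\le W^+(Q^j)\le o(t_j)\,.
\]
If $(Q^j)$ shrinks to $x$ and $t\in[t_j,t_{j+1}]$, then $Q^{j+2}\subset B(x,e^{-t})\subset3Q^j$, provided $t_0$ is large. This proves \eqref{eq:profM}. The same ball meets at most $4^d$ cubes of generation $j$, so its $\nu$-measure is at most $4^d/(N_0\cdots N_{j-1})$. By concavity, $\kappa_{a_i}m_i\ge\int_{t_i}^{t_{i+1}}\kappa_{a(s)}\,\d s$, and \eqref{eq:profnu} follows.
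\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume $U\Subset O$. We first claim that
\begin{equation}\label{eq:sums}
\sum_{Q\in\D_t}M(3Q)^q\le e^{\tau(q)t+o(t)}\quad(q\ge0)\,,\qquad\sum_{Q\in\D_t}M(Q)^q\le e^{\tau(q)t+o(t)}\quad(q\le0)\,.
\end{equation}
For $|q|<q_+$ this is \eqref{eq:pressure} with $a=\gamma q$. For $|q|\ge q_+$, take $q'$ of the same sign with $0<|q'|<q_+$, use $\sum z_i^q\le(\sum z_i^{q'})^{q/q'}$, and let $|q'|\nearrow q_+$.

\smallskip
{\it Proof of item (i).} By \eqref{eq:sums}, for any real $s$, the quantity $e^{(\tau(q)+qs)t+o(t)}$ bounds the number of $Q\in\D_t$ with $M(3Q)\ge e^{-st}$ if $q\ge0$, and the number with $M(Q)\le e^{-st}$ if $q\le0$. We combine this with \eqref{eq:balls} and \ref{D1}. Taking $q=\pm q_+$ shows that $\alpha_-\le\ldim_M\le\udim_M\le\alpha_+$ everywhere. For $s\in[\alpha_-,\alpha_+]$, the infimum of $\tau(q)+qs$ is $f(s\wedge\alpha_0)$ over $q\ge0$, and $f(s\vee\alpha_0)$ over $q\le0$. Hence, inside $O$,
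\begin{equation}\label{eq:upper}
\begin{aligned}
\dim_\H\{\ldim_M\le s\}&\le f(s\wedge\alpha_0)\,,&\qquad\dim_\H\{\udim_M\ge s\}&\le f(s\vee\alpha_0)\,,\\
\dim_\PP\{\udim_M\le s\}&\le f(s\wedge\alpha_0)\,,&\dim_\PP\{\ldim_M\ge s\}&\le f(s\vee\alpha_0)\,.
\end{aligned}
\end{equation}
Since $f$ is concave with maximum at $\alpha_0$, this gives both upper bounds.

Now let $\alpha_-\le\alpha\le\beta\le\alpha_+$, and let $\alpha^*$ maximise $f$ on $[\alpha,\beta]$. Apply Lemma~\ref{lm:profile} to a profile for which $\alpha_{a(s)}$ takes the values $\alpha,\beta,\alpha^*$ cyclically on the intervals $[k!,(k+1)!)$. By \eqref{eq:profM}, the non-empty set $F$ lies in $\EE(\alpha,\beta)\cap U$. By \eqref{eq:profnu}, $\ldim_\nu\ge f(\alpha)\wedge f(\beta)$ and $\udim_\nu\ge f(\alpha^*)$ on $F$. We conclude with \ref{D2}.

\smallskip
{\it Proof of item (ii).} For $q\ge0$, choose $t\in\T$ with $e^{-t}/2<r\le e^{-t}$. For $q<0$, choose it with $\sqrt d\,e^{-t}\le r<2\sqrt d\,e^{-t}$. A cube of $\D_t$ contains a bounded number of centres of disjoint balls of radius $r$, so \eqref{eq:balls} and \eqref{eq:sums} give the upper bound. Conversely, apply Lemma~\ref{lm:profile} with a constant $a$. Take a maximal family of disjoint balls of radius $r$ centred in $F$. The doubled balls cover $F$, so by \eqref{eq:profnu} there are at least $r^{-\kappa_a+o(1)}$ balls. Each has mass $r^{\alpha_a+o(1)}$. Optimising over $a$ gives the lower bound.

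\smallskip
{\it Proof of item (iii).} By \eqref{eq:upper}, the complement of $\EE(\alpha_0)$ is a countable union of sets of dimension less than $d$, so it is Lebesgue-null. Let $\alpha=\alpha_a$ with $0<|a|\le\gc$.

Suppose that $\varphi(r)\le r^s$ along a sequence $r\searrow0$, for some $s>f(\alpha)$. Covering at these scales shows that $\H^\varphi$ vanishes on every set of upper box dimension less than $s$. By (i) and \ref{D3}, $\H^\varphi(\EE(\alpha)\cap U)=0$. If $\varphi(r)\le r^s$ for all small $r$, then $\PP^\varphi$ is dominated by the $s$-dimensional packing measure, and so $\PP^\varphi(\EE(\alpha)\cap U)=0$.

For the converse statements, let $\vartheta\ge0$ be any function with $\vartheta(t)=o(t)$, and put
\[
b(s):=\frac{a^2}2\wedge\sup_{u\ge s\vee t_1}\frac{\vartheta(u)+\omega(u)}u\,,\qquad a(s):=\operatorname{sgn}(a)\sqrt{a^2-2b(s)}\,.
\]
The function $b$ decreases to $0$ and $\kappa_{a(s)}=\kappa_a+b(s)$. For large $t$ we have $\int_0^tb\ge tb(t)\ge\vartheta(t)+\omega(t)$. Lemma~\ref{lm:profile} therefore provides $F\subset\EE(\alpha)\cap U$ and $\nu$ with
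\begin{equation}\label{eq:gauge}
\sup_{x\in F}\nu(B(x,e^{-t}))\le e^{-f(\alpha)t-\vartheta(t)}\qquad\text{for all large }t\,.
\end{equation}
Let $\vartheta_0(t):=(-\log\varphi(e^{-t})-f(\alpha)t)_++\sqrt t$. Under the first condition in (iii) we may take $\vartheta=\vartheta_0$. Then $\sup_{x\in F}\nu(B(x,r))=o(\varphi(r))$, and the mass distribution principle gives $\H^\varphi(F)=\infty$.

Under the second condition, $\vartheta_0(u_k)=o(u_k)$ along a sequence $u_k\to\infty$. Take $\vartheta=\vartheta_0$ on this sequence and $\vartheta=0$ elsewhere. Let $A\subset F$ have outer measure $\nu^*(A)>0$. By \eqref{eq:gauge}, a maximal packing of $A$ by balls of diameter $e^{-u_k}$ has at least $\nu^*(A)e^{\sqrt{u_k}}/\varphi(e^{-u_k})$ elements. So $A$ has infinite packing premeasure. Every countable decomposition of $F$ contains such a set $A$, whence $\PP^\varphi(F)=\infty$.
\end{proof}

\section{Multifractal analysis on the thick points}\label{sec:thick}
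We now compare the level sets of $M$ with the thick points of $X$. For $w\in\R$, let
\[
\TT_a(w):=\{x\in\TT_a:\ \ldim_M(x)=\alpha_a-w\}\,.
\]

\begin{theorem}\label{th:thick}
Let $X$ satisfy \eqref{eq:K} and let $\gamma\in(0,\gc]$. Almost surely, the following statements hold for all $a\in[-\gc,\gc]$.
\begin{enumerate}[label=(\roman*)]
\item $\EE(\alpha_a)=\TT_a(0)$. In particular, $\EE(\alpha_a)\subset\TT_a$.
\item For all $w\in\R$ and all non-empty open $U\subset D$, the set $\TT_a(w)\cap U$ is non-empty if and only if $0\le w\le\kappa_a/p$, and then
\[
\dim_\H(\TT_a(w)\cap U)=\kappa_a-pw\,,\qquad\dim_\PP(\TT_a(w)\cap U)=\kappa_a\,.
\]
\end{enumerate}
Consequently, $\TT_a=\EE(\alpha_a)$ if $|a|=\gc$, while $\dim_\H(\TT_a\setminus\EE(\alpha_a))=\dim_\H\TT_a>0$ if $|a|<\gc$.
\end{theorem}

\begin{remark}
The slope $p$ is the tail exponent of the total mass. Linear spectra produced by the tails of a martingale limit also occur for the branching measure on a Galton--Watson tree \cite{MS}.
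\end{remark}

\subsection{Upper bounds}
Let $x\in\TT_a\cap O$ and let $(Q_t)$ be a chain at $x$. Then $S(Q_t)=\alpha_at+o(t)$, so \eqref{eq:balls} and \eqref{eq:unif} give $\udim_M(x)\le\alpha_a$. Thus $\TT_a(w)=\emptyset$ for $w<0$, and $\TT_a(0)\subset\EE(\alpha_a)$. If $x\in\TT_a(w)$ and $\eps>0$, then \eqref{eq:balls} also gives $W^+(Q_t)\ge(w-\eps)t$ for infinitely many $t$. By \eqref{eq:pressure}, for $0\le q<p$,
\begin{equation}\label{eq:count}
\#\{Q\in\D_t:\ |X(Q)-at|\le\eps t,\ W^+(Q)\ge(w-\eps)t\}\le e^{(\kappa_a-qw+(|a|+q)\eps)t+o(t)}\,.
\end{equation}
Let $\eps\searrow0$ and $q\nearrow p$. By \ref{D1}, $\TT_a(w)$ is empty if $pw>\kappa_a$, and has Hausdorff dimension at most $\kappa_a-pw$ otherwise. For $q=0$, the bound \eqref{eq:count} holds without the condition on $W^+$, so $\dim_\PP\TT_a\le\kappa_a$.

\subsection{Points with a local dimension are thick}
\begin{proof}[Proof of Theorem~\ref{th:thick}(i)]
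Let $x\in\EE(\alpha)\cap O$ and let $(Q_t)$ be a chain at $x$. By \eqref{eq:balls} and \eqref{eq:unif}, $S(Q_t)\ge\alpha t-o(t)$. In view of Lemma~\ref{lm:reg}, it remains to prove that $\limsup S(Q_t)/t\le\alpha$.

\smallskip
{\it Case $\alpha=0$.} Here $\gamma=\gc$ and $p=1$. Let $a\in[-\gc,\gc]$ be a limit point of $X(Q_t)/t$. Since $M(3Q_t)\ge e^{-o(t)}$, we have $W^+(Q_t)\ge\alpha_at-o(t)$ along the corresponding subsequence. Then \eqref{eq:count} forces $0\le\kappa_a-\alpha_a=-(\gc-a)^2/2$. Hence $a=\gc$ and $S(Q_t)/t\to0$.

\smallskip
{\it Case $\alpha>0$.} Call a dyadic cube $P$ a \emph{satellite} of a point $z$ if $10\le e^{|P|}|x_P-z|_\infty\le30$. A point has boundedly many satellites of each depth. Two of its satellites are separated if their depths differ by at least $2$, because $32.5\,e^{-2}<7.5$. Every $y\ne z$ lies in a satellite whose depth $s$ satisfies $11\le e^s|y-z|_\infty<22$.

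For rational $\delta>0$, fix an integer $N$ with $N\delta/2>2d$. Let $\mathcal B_t$ be the event that some point has $N$ pairwise separated satellites $P_1,\dots,P_N\in\D$, with depths in $[t,2t]$ and with $W^-(P_i)\ge\delta t$ for all $i$. Locating the point in a cube of depth $2t$, we see that there are $O(t^Ne^{2dt})$ candidate tuples. For each of them, \ref{C2} and Lemmas~\ref{lm:W} and \ref{lm:dec} give $\E[\exp(\frac12\sum_iW^-(P_i))]\le C$. Thus $\P(\mathcal B_t)=O(t^Ne^{(2d-N\delta/2)t})$. Almost surely, for every rational $\delta>0$, only finitely many $\mathcal B_t$ occur. This event does not depend on $x$ or $\alpha$.

Suppose that $S(Q_t)\ge(\alpha+3\delta)t$ for some rational $\delta>0$ and arbitrarily large $t$. By Lemma~\ref{lm:reg}, there is $\eta\in(0,1)$ such that, for all large such $t$,
\[
S(Q_s)\ge(\alpha+2\delta)s\qquad\text{for all }s\in[t,(1+\eta)t]\,.
\]
For $1\le i\le N$, let $\sigma_i:=t+(i-1)\eta t/N$. Since $x\in\EE(\alpha)$ and $\alpha>0$, the annulus $B(x,e^{-\sigma_i})\setminus B(x,e^{-\sigma_i-\eta t/(4N)})$ has mass $e^{-\alpha\sigma_i+o(t)}$. It is covered by $O(t)$ satellites of $x$ with depths in $[\sigma_i,\sigma_i+\eta t/(2N)]$. One of them, say $P_i$, satisfies $\log M(P_i)\ge-\alpha|P_i|-o(t)$. Lemma~\ref{lm:reg} gives $S(P_i)=S(Q_{|P_i|})+O(\sqrt t)$, so $W^-(P_i)\ge\delta t$. The depths of the $P_i$ differ by at least $\eta t/(2N)$. Hence $\mathcal B_t$ occurs for arbitrarily large $t$, which is a contradiction.
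\end{proof}

\subsection{Conclusion of the proof}
To produce thick points of abnormally large mass, we spend all the freedom available over a long range of scales on finding one heavy cube. The next proposition is proved in Appendix~\ref{app:blocks}. We set $\ell(t):=\langle2\log t\rangle$.

\begin{proposition}\label{pr:long}
Almost surely, for all $a\in(-\gc,\gc)$, all rational $\lambda>0$ and all $\eps>0$, the following holds for all large $t$, with $m:=\langle\lambda t\rangle$. For every $Q\in\D_t$ there are nested cubes $R_k\in\D_{t+k}$, $0\le k\le m$, with $R_0=Q$, such that
\begin{enumerate}[label=(\alph*)]
\item $|X(R_k)-X(Q)-ak|\le\eps t$ for $0\le k\le m$;
\item $W^+(R_k)\le\kappa_ak/p+\eps t$ for $\ell(t)\le k\le m$;
\item $W^-(R_m)\ge\kappa_am/p-\eps t$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:thick}(ii)]
Only non-emptiness and the lower bounds remain. For $w=0$ they follow from item (i) and Theorem~\ref{th:main}. Let $0<w\le\kappa_a/p$, so that $|a|<\gc$. Choose rationals $\lambda_i>0$ such that
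\[
w_i:=\frac{\kappa_a}p\,\frac{\lambda_i}{1+\lambda_i}\le w\,,\qquad w_i\to w\,.
\]
We run the construction of Lemma~\ref{lm:profile} inside $U$ with the constant profile $a$, and call its steps \emph{short}. We interrupt it at depths $s_1<s_2<\cdots$ by \emph{long} steps. The $i$-th long step replaces each cube of depth $s_i$ by the single cube $R_m$, of depth $s_i':=s_i+\langle\lambda_is_i\rangle$, given by Proposition~\ref{pr:long} with parameters $(a,\lambda_i,1/i)$. We choose $s_i$ among the depths reached by short steps, large enough for that proposition to apply, and with $s_i\ge2i\,s_{i-1}'$ for $i\ge2$. Define $F$ and $\nu$ as before.

Let $x\in F$, and let $(Q_t)$ be the chain through a line of descent shrinking to $x$. The short steps completed before depth $t$ contribute $o(t)$ to $X(Q_t)-at$. An incomplete short step contributes $O(t^{7/8})$ by Lemma~\ref{lm:reg}. By (a), the long steps contribute at most $\sum_{s_i\le t}s_i/i=o(t)$. Hence $x\in\TT_a$ and $S(Q_t)=\alpha_at+o(t)$.

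For $t\in[s_i,s_i']$ we have
\begin{equation}\label{eq:fraction}
\kappa_a(t-s_i)/p\le w_it+O(1)\,.
\end{equation}
By (b), the bound $W^+(Q_t)\le wt+o(t)$ thus holds for $t\in[s_i+\ell(s_i),s_i']$. It also holds at the end of each short step. Every depth $t$ exceeds a depth of one of these two kinds by $o(t)$, so \eqref{eq:balls} yields $\ldim_M(x)\ge\alpha_a-w$. On the other hand, (c) gives $W^-(Q_{s_i'})\ge(w_i-1/i)s_i'$, so $\ldim_M(x)\le\alpha_a-w$. Therefore $F\subset\TT_a(w)\cap U$.

Let $L(t)$ be the length of $[0,t]\cap\bigcup_i[s_i,s_i']$. Counting the descendants created by short steps, as in the proof of \eqref{eq:profnu}, we obtain
\[
-\log\nu(B(x,e^{-t}))\ge\kappa_a(t-L(t))-o(t)\,.
\]
Since $s_{i-1}'=o(s_i)$, we have $L(s_i)=o(s_i)$ and, by \eqref{eq:fraction}, $\kappa_aL(t)\le pwt+o(t)$. So $\ldim_\nu\ge\kappa_a-pw$ and $\udim_\nu\ge\kappa_a$ on $F$, and \ref{D2} finishes the proof.
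\end{proof}

\appendix
\section{Proofs of Propositions~\ref{pr:short} and \ref{pr:long}}\label{app:blocks}
In both proofs we establish an estimate in a single cube, and then extend it to all cubes with the following lemma.

\begin{lemma}\label{lm:amp}
Let $A,c>0$ and $L_t\ge ct^{3/4}$. Suppose that, for every large $t$ and every $P\in\D_{t+\ell(t)}$, we are given an $A$-Lipschitz functional $G_{t,P}$ of $\G(P)$ with $\P(G_{t,P}\le L_t)\ge1/2$. Then almost surely, for all large $t$, every $Q\in\D_t$ contains a cube $P\in\D_{t+\ell(t)}$ with
\[
G_{t,P}\le2L_t\,,\qquad|X(P)-X(Q)|\le C\sqrt{t\log t}\,.
\]
\end{lemma}
\begin{proof}
The second bound holds for all such $P$ by Lemma~\ref{lm:reg}. Since $e^{\ell(t)}\ge t^2$, for large $t$ the cube $Q$ contains $N:=\lfloor t^{5/4}\rfloor$ pairwise separated cubes $P_1,\dots,P_N$ of depth $t+\ell(t)$. The variable $F_i:=1\wedge(G_{t,P_i}/L_t-1)_+$ is an $(A/L_t)$-Lipschitz functional of $\G(P_i)$, and $\E[e^{F_i}]\le(1+e)/2$. By \ref{C2} and Lemma~\ref{lm:dec},
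\[
\P(G_{t,P_i}>2L_t\text{ for all }i)\le e^{-N}\E\big[e^{\sum_iF_i}\big]\le\Big(\frac{1+e^{-1}}2\Big)^Ne^{CN^2A^2/L_t^2}\le e^{-N/3+O(t)}\,.
\]
This is summable over the $O(e^{dt})$ cubes $Q$ and over $t$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:short}}
The estimate in a single cube is obtained by discarding atypical cubes from a partition function with a first moment bound, in the spirit of \cite{Ber}.

\begin{lemma}\label{lm:one}
Let $|a|<\gc$ and $\delta\in(0,1)$. With probability tending to one as $n\to\infty$, uniformly in $P\in\D$, the cube $P$ contains at least $e^{(\kappa_a-(\gc+1)\delta)n}$ cubes $R\in\D_{|P|+n}$ such that
\[
|X(R)-X(P)-an|\le\delta n\,,\qquad W^+(R)\le\delta n\,.
\]
\end{lemma}
\begin{proof}
Let $R$ range over the $e^{dn}$ subcubes of $P$ of depth $|P|+n$. Put $V_R:=X(R)-X(P)$ and $\Sigma:=e^{-(d+a^2/2)n}\sum_Re^{aV_R}$. We first show that, uniformly in $P$,
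\begin{equation}\label{eq:Sigma}
\P\big(\Sigma\le e^{-\delta^2n/4}\big)\to0\,.
\end{equation}
For $a=0$ we have $\Sigma=1$. Otherwise, let $T$ be the disjoint union of the dyadic subcubes of $[0,1]^d$ of depth $n$, which correspond to the cubes $R$ under rescaling. Define on $T$ the field $Y$ equal to $aV_R$ on the piece corresponding to $R$, and the field $Y':=|a|X^\circ_{e^{-n}}$. By \eqref{eq:cov}, both have covariance $-a^2\log(|z-z'|\vee e^{-n})+O(1)$. Apply Lemma~\ref{lm:comp}(ii) with $\rho(\d z)=e^{-a^2n/2}\d z$ and $\Phi(u)=(1+e^{u+\delta^2n/4})^{-1}$, for which $|\Phi'|,|\Phi''|\le\Phi$. Since $u_\rho(Y)=\log\Sigma$, the probability in \eqref{eq:Sigma} is at most
\[
2\,\E[\Phi(u_\rho(Y))]\le C\,\E[\Phi(u_\rho(Y'))]\,.
\]
The right-hand side tends to zero, because $u_\rho(Y')$ is bounded below in probability by Proposition~\ref{pr:known}(i) with parameter $|a|$.

Call $R$ \emph{bad} if it violates one of the two conditions in the statement. The indicator of this event is at most
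\[
e^{\delta(V_R-an)-\delta^2n}+e^{-\delta(V_R-an)-\delta^2n}+e^{(W^+(R)-\delta n)/2}\,.
\]
By \eqref{eq:joint}, the contribution of the bad cubes to $\Sigma$ has expectation $O(e^{-\delta^2n/2})$. So, with probability tending to one, the other cubes contribute at least $\frac12e^{-\delta^2n/4}$. Each of them contributes at most $e^{(-\kappa_a+\gc\delta)n}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:short}]
Fix rationals $a\in(-\gc,\gc)$ and $\eps\in(0,1\wedge\kappa_a)$. Let $\delta:=\eps/(\gc+3)$, $m:=m(t)$, $n:=m-\ell(t)$ and $k:=\lceil e^{(\kappa_a-\eps)m}\rceil$. For $P\in\D_{t+\ell(t)}$, let $G_{t,P}$ be the $k$-th smallest of the numbers
\[
|X(R)-X(P)-an|\vee W^+(R)\,,\qquad R\in\D_{t+m}\,,\ R\subset P\,.
\]
Order statistics are $1$-Lipschitz for the supremum norm, so $G_{t,P}$ is a $(1\vee2\gamma)$-Lipschitz functional of $\G(P)$. As $n/m\to1$, Lemma~\ref{lm:one} gives $\P(G_{t,P}\le\delta n)\ge1/2$ for large $t$. We apply Lemma~\ref{lm:amp} with $L_t=\delta n$. Since
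\[
2\delta n+|a|\ell(t)+C\sqrt{t\log t}\le\eps m
\]
for large $t$, we obtain the statement for this $a$, with the constant $\eps$ in place of $\eps(t)$.

This holds almost surely for all such rational pairs. Approximating $[-\gc,\gc]$ by finite sets of rationals in its interior, we see that for each $\eps>0$ there is a depth beyond which the statement holds for all $a\in[-\gc,\gc]$. It remains to let $\eps(t)$ decrease slowly enough.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:long}}
It suffices to treat fixed rational $a,\lambda,\eps$, since the bounds are stable under small changes of $a$ at the price of increasing $\eps$. We look for a chain along which the field grows with slope $a$ up to depth $t+m$, and then with a slope $b>\gc$. Given $b$, define $u>0$ and $v$ by
\[
(b^2/2-d)\,u=\kappa_a\,,\qquad v:=(\gamma b-\alpha_0)\,u\,.
\]
If $\gamma<\gc$, the choice $b=2d/\gamma$ gives $v=\kappa_a/p$. If $\gamma=\gc$, then $v=2\gc\kappa_a/(b+\gc)$, which tends to $\kappa_a=\kappa_a/p$ as $b\searrow\gc$. In both cases we can fix $b>\gc$ with $v\ge\kappa_a/p-\eps/(2\lambda)$.

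Let $n:=m-\ell(t)$, $n':=\langle(1+u)n\rangle$ and $P\in\D_{t+\ell(t)}$. The letters $I,J$ denote subcubes of $P$ of depth $|P|+n'$. For $0\le k\le n'$, let $I_k$ be the ancestor of $I$ of depth $|P|+k$, and put
\[
V_k(I):=X(I_k)-X(P)\,,\qquad h(k):=a(k\wedge n)+b(k-n)_+\,.
\]
Consider the $(1\vee2\gamma)$-Lipschitz functional of $\G(P)$ given by
\[
G_{t,P}:=\min_I\Big\{\max_{k\le n'}|V_k(I)-h(k)|\ \vee\ \max_{k\le n}\big(W^+(I_k)-\kappa_ak/p\big)\Big\}\,.
\]

\begin{lemma}\label{lm:onelong}
For every $\eps'>0$, we have $\P(G_{t,P}\le\eps't)\to1$ as $t\to\infty$, uniformly in $P$.
\end{lemma}
\begin{proof}
We show that the maximiser of $Y(I):=aV_n(I)+b(V_{n'}(I)-V_n(I))$ is a suitable cube. The field $Y$ is an analogue of the branching random walks with increasing variance studied in \cite{FZ}. All estimates are uniform in $P$.

\smallskip
{\it Step 1: the maximum of $Y$.} Let $j=j(I,J):=n'\wedge\log_+(e^{-|P|}/|x_I-x_J|)$. By \eqref{eq:cov},
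\[
\Cov(V_k(I),V_{k'}(J))=k\wedge k'\wedge j+O(1)\,.
\]
Setting $\chi(j):=a^2(j\wedge n)+b^2(j-n)_+$, we deduce
\begin{equation}\label{eq:covY}
\Cov(Y(I),Y(J))=\chi(j)+O(1)\,,\qquad\Cov(Y(I),V_k(I))=h(k)+O(1)\,.
\end{equation}
By the choice of $u$, we have $\chi(n')=2dn'+O(1)$. Since $\chi$ is convex and $\chi(0)=0$, it follows that $\chi(j)\le2dj+O(1)$. Hence
\[
\E[(Y(I)-Y(J))^2]\ge4d(n'-j)-O(1)\ge\gc^2\,\E[(V_{n'}(I)-V_{n'}(J))^2]-O(1)\,.
\]
Adding to the $Y(I)$ independent centred Gaussian variables of a large constant variance removes the $O(1)$, and increases the expected maximum by $O(\sqrt{n'})$. The Sudakov--Fernique inequality therefore gives
\[
\E[\max_IY(I)]\ge\gc\,\E[\max_IV_{n'}(I)]-O(\sqrt{n'})\,.
\]
By the Borell--TIS inequality, both maxima have fluctuations $O(\sqrt{n'})$. Lemma~\ref{lm:one}, with a slope close to $\gc$, thus shows that $\E[\max_IV_{n'}(I)]\ge\gc n'-o(n')$. Consequently, for any $\delta\in(0,1)$, with probability tending to one,
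\[
\max_IY(I)\ge y:=(2d-\delta^2/4)\,n'\,.
\]

{\it Step 2: the path of the maximiser.} By \eqref{eq:covY}, for each $I$ and $k\le n'$,
\[
\P\big(Y(I)\ge y,\ \pm(V_k(I)-h(k))>\delta n'\big)\le\E\big[e^{Y(I)-y\pm\delta(V_k(I)-h(k))-\delta^2n'}\big]\le Ce^{-dn'-\delta^2n'/4}\,.
\]
There are $O(n'e^{dn'})$ pairs $(I,k)$. So, with probability tending to one, the maximiser satisfies $|V_k(I)-h(k)|\le\delta n'$ for all $k\le n'$.

\smallskip
{\it Step 3: the masses along the path.} Let $0<q<p$ and $k\le n$. On the event
\[
|V_k(I)-ak|\le\delta n'\,,\qquad qW^+(I_k)>\kappa_ak+(\gc+1)\delta n'\,,
\]
we have $aV_k(I)+qW^+(I_k)\ge(d+a^2/2)k+\delta n'$. By \eqref{eq:joint}, this event has probability at most $Ce^{-dk-\delta n'}$. It depends on $I$ only through $I_k$, which takes $e^{dk}$ values. So, with probability tending to one, it occurs for no $I$ and no $k\le n$. The maximiser then satisfies
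\[
\max_{k\le n}\big(W^+(I_k)-\kappa_ak/p\big)\le\kappa_an\Big(\frac1q-\frac1p\Big)+\frac{(\gc+1)\delta n'}q\,.
\]
Since $n'=O(t)$, it suffices to take $q$ close to $p$ and $\delta$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:long}]
Apply Lemma~\ref{lm:amp} with $L_t=\eps't$, where $\eps':=\eps/(8\gamma+4)$. For large $t$, every $Q\in\D_t$ contains a cube $P$ with $G_{t,P}\le2\eps't$. Let $I$ attain the minimum in $G_{t,P}$, and let $R_k$ be its ancestor of depth $t+k$. For $k\ge\ell(t)$ we have $R_k=I_{k-\ell(t)}$, so (a) and (b) hold. For $k<\ell(t)$, (a) follows from Lemma~\ref{lm:reg}. Finally, $M(R_m)\ge M(I)$ and \eqref{eq:unif} give
\[
W^-(R_m)\ge W^-(I)+\gamma\big(V_{n'}(I)-V_n(I)\big)-\alpha_0(n'-n)\ge vn-4\gamma\eps't-o(t)\,.
\]
Since $vn\ge\kappa_am/p-\eps t/2-o(t)$ and $4\gamma\eps'<\eps/2$, this proves (c).
\end{proof}

\section{Existence of the critical measure and moment bounds}\label{app:exist}
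Comparison of covariances was used at criticality by Junnila and Saksman \cite{JS}. Here we compare $X$ with a field whose kernel is uniformly close to $K$ and has a smooth remainder.

\begin{proof}[Proof of Proposition~\ref{pr:exist}]
Let $\gamma=\gc$, and let $\theta$ be a test function supported in an open ball $U\Subset D$. For small $\eta>0$, the function $g_\eta:=g*(\psi_\eta\otimes\psi_\eta)$ is smooth near $\bar U\times\bar U$, and $\delta_\eta:=\sup_{U\times U}|g-g_\eta|\to0$ as $\eta\searrow0$. With $\Lambda:=-\log|\cdot|$, we have on $U\times U$
\[
\Lambda(x-y)+g_\eta(x,y)=\E[X_\eta(x)X_\eta(y)]+(\Lambda-\Lambda*\psi_\eta*\psi_\eta)(x-y)\,.
\]
The last term has Fourier transform $c_d|\xi|^{-d}(1-|\hat\psi(\eta\xi)|^2)$, with $c_d>0$, which is non-negative and locally integrable. So the left-hand side is the covariance of a field $\tilde X$ on $U$. By Proposition~\ref{pr:known}(i), its approximate masses $\tilde M^\eps(\theta)$ converge in probability to a limit in $(0,\infty)$.

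Let $T$ be the disjoint union of two copies of $\supp\theta$. Let $Y$ equal $\gamma X_\eps$ on the first copy and $\gamma X_{\eps'}$ on the second, and define $Y'$ in the same way from $\tilde X$. For small $\eps,\eps'$, their covariances differ by at most $\gamma^2\delta_\eta$. Let $\rho(\d x):=c_\eps\theta(x)e^{-\gamma^2\E[X_\eps(x)^2]/2}\d x$ on the first copy, and define $\rho'$ with $\eps'$ on the second. Then $u_\rho(Y)=\log M_\gamma^\eps(\theta)$ and $|u_\rho(Y')-\log\tilde M^\eps(\theta)|\le\gamma^2\delta_\eta/2$, and similarly for $\rho'$. Lemma~\ref{lm:comp}(i) with $\Phi(z)=z^2/(1+z^2)$ gives
\[
\limsup_{\eps,\eps'\searrow0}\E\big[\Phi\big(\log M_\gamma^\eps(\theta)-\log M_\gamma^{\eps'}(\theta)\big)\big]\le9\gamma^2\delta_\eta\,.
\]
Letting $\eta\searrow0$, we see that $\log M_\gamma^\eps(\theta)$ is Cauchy in probability. So $M_\gamma^\eps(\theta)$ has a limit in $(0,\infty)$. Using another mollifier on the second copy shows that the limit does not depend on $\psi$. By a partition of unity, $M_\gamma^\eps(\theta)$ converges in probability for every $\theta\in C_c(D)$, which is equivalent to vague convergence in probability to a Radon measure. Positivity for a countable family of test functions gives full support.
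\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:W}]
Let $r:=e^{-|Q|}$, let $\theta$ be a test function supported in $[-2,2]^d$, and put $\theta_Q:=\theta((\cdot-x_Q)/r)$. For $\eps<1$, the variable $\log M_\gamma^{r\eps}(\theta_Q)+S(Q)$ is the logarithm of the integral of $e^Y$ against a deterministic measure, where
\[
Y(z):=\gamma\big(X_{r\eps}(x_Q+rz)-X(Q)\big)\,,\qquad z\in[-2,2]^d\,.
\]
Approximation by Riemann sums shows that it is a $\gamma$-Lipschitz functional of $\G(Q)$. Now let $\eps\searrow0$, and then let $\theta_Q$ decrease to the indicator of $Q$ or of $3Q$. This proves the first assertion.

By \eqref{eq:cov}, the fields $Y$ and $Y':=\gamma X^\circ_\eps$ both have covariance $-\gamma^2\log(|z-z'|\vee\eps)+O(1)$. With $\rho(\d z):=c_\eps\eps^{\gamma^2/2}\theta(z)\,\d z$, we have
\[
\log M_\gamma^{r\eps}(\theta_Q)+S(Q)=u_\rho(Y)+\log(c_{r\eps}/c_\eps)+O(1)\,,\qquad\log M_\gamma^{\circ,\eps}(\theta)=u_\rho(Y')+O(1)\,,
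\]
where the errors have deterministic bounds independent of $Q$ and $\eps$. For $L>0$, the function $\Phi_L(u):=(e^{-qu}+1/L)^{-1}$ is bounded and satisfies $|\Phi_L'|\le|q|\Phi_L$ and $|\Phi_L''|\le q^2\Phi_L$. Apply Lemma~\ref{lm:comp}(ii) and let $\eps\searrow0$. Since $c_{r\eps}/c_\eps\to1$, we get
\[
\E\big[\Phi_L(\log M(\theta_Q)+S(Q))\big]\le C\,\E[M^\circ_\gamma(\theta)^q]\,,
\]
with $C$ independent of $L$ and $Q$. Let $L\nearrow\infty$ and use Proposition~\ref{pr:known}(ii). We conclude by choosing $\theta_Q\ge\mathbf 1_{3Q}$ if $q\ge0$, and $\theta_Q\le\mathbf 1_Q$ if $q<0$.
\end{proof}

\section{Gaussian toolbox}\label{app:gauss}
We use three classical results on centred Gaussian processes, for which we refer to \cite[Theorems~1.3.3, 2.1.1 and 2.2.3]{AT}. Dudley's bound controls the expected supremum by the entropy integral of the canonical metric. The Borell--TIS inequality states that the supremum deviates from its mean by more than $s$ with probability at most $2e^{-s^2/(2\sigma^2)}$, where $\sigma^2$ is the maximal variance. The Sudakov--Fernique inequality states that the expected maximum is monotone in the variances of the increments.

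The two lemmas below come from the interpolation formula behind Kahane's inequality \cite{Kahane}. Let $Y,Y'$ be independent centred Gaussian vectors, let $\Delta$ be the covariance matrix of $Y$ minus that of $Y'$, and put $Y_s:=\sqrt s\,Y+\sqrt{1-s}\,Y'$. If $H\in C^2$ is bounded together with its first two derivatives, then
\begin{equation}\label{eq:interp}
\frac{\d}{\d s}\E[H(Y_s)]=\frac12\sum_{j,k}\Delta_{jk}\,\E[\partial_{jk}H(Y_s)]\,.
\end{equation}

\begin{lemma}\label{lm:comp}
Let $Y,Y'$ be continuous centred Gaussian fields on a compact metric space $T$, whose covariances differ by at most $\delta$. For a finite non-zero measure $\rho$ on $T$, put $u_\rho(Y):=\log\int e^Y\d\rho$. Let $\Phi\in C^2(\R)$ be bounded.
\begin{enumerate}[label=(\roman*)]
\item If $|\Phi'|,|\Phi''|\le B$, then $\big|\E[\Phi(u_\rho(Y)-u_{\rho'}(Y))]-\E[\Phi(u_\rho(Y')-u_{\rho'}(Y'))]\big|\le4B\delta$.
\item If $\Phi>0$ and $|\Phi'|,|\Phi''|\le B\Phi$, then $\E[\Phi(u_\rho(Y))]\le e^{2B\delta}\,\E[\Phi(u_\rho(Y'))]$.
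\end{enumerate}
\end{lemma}
\begin{proof}
By weak approximation and bounded convergence, we may assume that the measures have finite support. Then $\sum_j|\partial_ju_\rho|=1$ and $\sum_{j,k}|\partial_{jk}u_\rho|\le2$. So $\sum_{j,k}|\partial_{jk}H|$ is at most $8B$ for $H=\Phi(u_\rho-u_{\rho'})$ in (i), and at most $3BH$ for $H=\Phi(u_\rho)$ in (ii). Integrate \eqref{eq:interp}, using Gr\"onwall's lemma for (ii).
\end{proof}

Decoupling inequalities close to the next one appear in the work of Berger and Poisat \cite[Appendix~B]{BP}, who argue by interpolation as we do, and of Muirhead \cite{Muirhead}. What matters for us is that the bound depends neither on the number of Gaussian variables nor on their variances.

\begin{lemma}\label{lm:dec}
Let $\G_1,\dots,\G_N$ be jointly Gaussian centred families such that $|\Cov(Z,Z')|\le C_0$ whenever $Z\in\G_i$, $Z'\in\G_{i'}$ and $i\ne i'$. If $G_i$ is an $A_i$-Lipschitz functional of $\G_i$, then
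\[
\E\big[e^{\sum_iG_i}\big]\le\exp\Big(\frac{C_0}2\Big(\sum_iA_i\Big)^2\Big)\prod_i\E\big[e^{G_i}\big]\,.
\]
\end{lemma}
\begin{proof}
Truncation preserves the Lipschitz constants. We may thus assume that the $G_i$ are bounded, removing afterwards the lower truncation by dominated convergence and the upper one by monotone convergence. By bounded convergence and mollification, we may further assume that $G_i$ is a smooth $A_i$-Lipschitz function, with bounded derivatives, of a finite vector $Y^i$ of elements of $\G_i$. Then $\sum_j|\partial_jG_i|\le A_i$.

Let $Y:=(Y^1,\dots,Y^N)$, let $Y'$ have independent blocks with the same marginals, and let $H:=\exp\sum_iG_i$. If $j$ and $k$ are in the same block, then $\Delta_{jk}=0$. If they are in blocks $i\ne i'$, then $|\Delta_{jk}|\le C_0$ and $\partial_{jk}H=H\,\partial_jG_i\,\partial_kG_{i'}$. So the right-hand side of \eqref{eq:interp} is at most $\frac{C_0}2(\sum_iA_i)^2\,\E[H(Y_s)]$, and Gr\"onwall's lemma concludes the proof.
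\end{proof}

\end{document}
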